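# Nonlinear spinor field with Lyra's geometry: existence and non-existence of Bianchi type-VI solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-diagonal components of the energy-momentum tensor of a spinor field are known to restrict the diagonal Bianchi type-VI space-time. We show that, when the two constants of the metric satisfy $m^2\ne n^2$, these restrictions imply a further, hidden constraint. For the recently studied modified Chaplygin gas in Lyra's geometry, we prove that solutions exist if and only if $m^2=n^2$. Non-existence holds on arbitrarily short time intervals. It extends to general relativity and to other Lyra couplings, apart from two explicit exceptional cases, and to a wide class of massive fields. Among chirally invariant nonlinearities only the quartic one is admissible, and we give its general solution. For positive self-coupling this solution needs the Lyra field. For $m^2=n^2$ we find a sharp threshold between de Sitter expansion and finite-time blow-up.

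**Keywords:** spinor field; Bianchi type-VI cosmology; Lyra's geometry

## 1. Introduction

Weyl's gauge geometry [1] makes lengths depend on the path of transport. Lyra [2] removed this feature by means of a gauge function. The resulting theory of gravitation contains a displacement vector in addition to the metric [3,4].

Spinor fields are also used as cosmological sources [5,6]. Their energy-momentum tensor (EMT) has non-diagonal components, which must vanish in a diagonal Bianchi model. Saha analysed this condition for types VI$_0$ [7], V [8] and VI [9]; see the review [10]. For type VI he concluded that the mass and the nonlinearity survive. Spinors in Lyra's geometry were considered in [11,12]. The work closest to ours is [13], where the type-VI restrictions are shown to persist in Lyra's geometry and a modified Chaplygin gas model with $m=3$, $n=2$ is integrated numerically. A different obstruction to spinor solutions, in spherical symmetry, is given in [14].

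In [9,13] the condition $T_{12}=0$ is combined with the evolution equation for the component $A^3$ of the axial current. It must also be compatible with the equation for $A^0$. The aim of this paper is to determine when it is. We derive the resulting constraint in Section 3 and solve the existence problem in Section 4. In particular, the model integrated in [13] has no solution satisfying all the field equations.

## 2. Basic equations

### 2.1 Lyra's geometry

In the normal gauge the gravitational equations are

$$G_i^k+b\,(2\phi_i\phi^k-\delta_i^k\,\phi_l\phi^l)=\kappa T_i^k,\qquad \phi_i=(\beta(t),0,0,0),\tag{1}$$

with $\kappa>0$. The covariant equations of [13] have $b=3/4$, and its component equations have $b=3/2$. The opposite sign also occurs in the literature, so we allow any $b\neq0$.

### 2.2 Spinor field

We use an orthonormal frame of signature $(+,-,-,-)$ and put

$$S=\bar\psi\psi,\qquad P=\imath\bar\psi\gamma^5\psi,\qquad A^k=\bar\psi\gamma^5\gamma^k\psi .$$

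The Lagrangian is $L=\mathrm{Re}(\imath\bar\psi\gamma^k\nabla_k\psi)-U(S,P)$, where $\nabla$ is the Levi-Civita spinor derivative and $U=m_{\rm sp}S+\lambda_0F(K)$. Here $K$ is one of $I,\,J,\,I+J,\,I-J$, with $I=S^2$ and $J=P^2$. We take the field to be massless unless $K=I$. The field equation is

$$\imath\gamma^k(\nabla_k+\nu\phi_k)\psi=(U_S+\imath U_P\gamma^5)\psi .\tag{2}$$

Varying the symmetrized Lagrangian gives $\nu=0$. Inserting the Lyra connection directly into the Dirac operator gives $\nu=3/4$. The equations for bilinear forms in [13] correspond to $\nu=3/8$. We leave $\nu$ arbitrary and define

$$g=2\nu^2/b .$$

Thus [13] has $g=3/8$ or $g=3/16$. The EMT is

$$T_{ik}=\tfrac12\,\mathrm{Re}\big[\imath\bar\psi(\gamma_i\nabla_k+\gamma_k\nabla_i)\psi\big]-\eta_{ik}L .\tag{3}$$

The Lyra terms of the spinor connection do not contribute to it.

Write $\gamma^0=\rho_3$, $\gamma^5=\rho_1$ and $\gamma^0\gamma^j=\rho_1\Sigma_j$, where $\rho_j$ and $\Sigma_j$ are two commuting sets of Pauli matrices. With $\langle\cdot\rangle=\psi^\dagger\cdot\psi$, we have

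$$S=\langle\rho_3\rangle,\qquad P=-\langle\rho_2\rangle,\qquad A^0=-\langle\rho_1\rangle,\qquad A^j=-\langle\Sigma_j\rangle .$$

These forms obey the Fierz identity

$$S^2+P^2+(A^0)^2=(A^1)^2+(A^2)^2+(A^3)^2 .\tag{4}$$

Any values satisfying (4) are attained by a product spinor in $\mathbb C^2\otimes\mathbb C^2$.

### 2.3 Bianchi type-VI model

The metric is

$$ds^2=dt^2-a_1^2e^{-2mx_3}dx_1^2-a_2^2e^{2nx_3}dx_2^2-a_3^2dx_3^2,\qquad (m,n)\ne(0,0).\tag{5}$$

As in [9,13], $\psi=\psi(t)$ in the diagonal tetrad. We use the notation

$$a=a_3,\quad H_j=\frac{\dot a_j}{a_j},\quad V=a_1a_2a_3,\quad \theta=\frac{\dot V}{V},\quad \mu=m-n,\quad c=m^2-mn+n^2,\quad \zeta=-2\nu\beta .$$

Then $\nabla_0\psi=\dot\psi$ and $\nabla_j\psi=\frac12\gamma_j(H_j\gamma^0+k_j\gamma^3)\psi$, with $(k_1,k_2,k_3)=(-m,n,0)/a$. Equation (2) becomes

$$\dot\psi=\Big[\frac{\zeta-\theta}{2}+\frac{\mu}{2a}\gamma^0\gamma^3-\imath U_S\gamma^0+U_P\gamma^0\gamma^5\Big]\psi .\tag{6}$$

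With $D=d/dt+\theta-\zeta$, the Pauli algebra gives $DA^1=DA^2=0$ and

$$DS=-2U_PA^0,\qquad DP=2U_SA^0,\qquad DA^3=\frac\mu aA^0,\qquad DA^0=\frac\mu aA^3-2(PU_S-SU_P).\tag{7}$$

To evaluate (3) we use (6), the identity $\imath\bar\psi\gamma^1\gamma^2\gamma^3\psi=-A^0$, and $\imath\bar\psi\gamma^1\gamma^2\gamma^0\psi=-A^3$ with its cyclic permutations. We obtain

$$T_{00}=\varepsilon=U,\qquad T_{jj}=p=SU_S+PU_P-U,\qquad T_{03}=0,\tag{8}$$

$$\begin{gathered}4T_{01}=\frac{2m-n}{a}A^2,\qquad 4T_{02}=\frac{2n-m}{a}A^1,\qquad 4T_{12}=(H_1-H_2)A^3-\frac{m+n}{a}A^0,\\ 4T_{23}=(H_2-H_3)A^1,\qquad 4T_{31}=(H_3-H_1)A^2 .\end{gathered}\tag{9}$$

These formulas differ from those of [13] in the factors 2 in (7) and in the coefficients of $T_{01}$ and $T_{02}$. The decisive component $T_{12}$ agrees.

### 2.4 Einstein equations

Put $Q=\frac\kappa2(\varepsilon-p)$ and $(c_1,c_2,c_3)=(m\mu,\,-n\mu,\,m^2+n^2)$. Equations (1) are equivalent to

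$$\dot H_j+\theta H_j=Q+c_j/a^2,\tag{10}$$

$$H_1H_2+H_2H_3+H_3H_1-c/a^2=\kappa U-b\beta^2,\tag{11}$$

$$m(H_1-H_3)=n(H_2-H_3),\tag{12}$$

together with the vanishing of all the components (9). Summing (10) gives

$$\ddot V=(3Q+2c/a^2)V .\tag{13}$$

Equation (10) preserves (12). By (7), $\dot U=(\zeta-\theta)(\varepsilon+p)$. If $\mathcal C$ is the left side of (11) minus the right side, then (10) and (12) give

$$\dot{\mathcal C}+2\theta\,\mathcal C=2\beta\,\big[b(\dot\beta+\theta\beta)+\nu\kappa(\varepsilon+p)\big].$$

Hence, wherever $\beta\ne0$,

$$b(\dot\beta+\theta\beta)=-\nu\kappa(\varepsilon+p),\qquad\text{so that}\qquad(\zeta V)^{\displaystyle\cdot}=g\kappa(\varepsilon+p)V .\tag{14}$$

This replaces the equation for $\beta$ used in [13]. Conversely, (14) ensures that (11) is preserved.

Suppose $\varepsilon+p>0$ and $\beta\not\equiv0$. If $\nu\neq0$, then $\dot\beta\ne0$ at any boundary point of the set $\{\beta\ne0\}$. If $\nu=0$, then $\beta V$ is constant. In both cases (14) holds throughout. The branch $\beta\equiv0$ is general relativity, and **on this branch we set $\nu=g=0$**.

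We call (7), (10) and (14) the *evolution system*. A *solution* means a solution of all the field equations on some open time interval, with $a_j\in C^2$, $\psi,\beta\in C^1$ and $K>0$.

## 3. The hidden constraint

Let $m^2\ne n^2$. The reflection $(m,n,A^3)\to-(m,n,A^3)$ preserves (4), (7) and the gravitational equations, so we may take $\mu>0$. Define

$$W=\frac{nH_1+mH_2}{m+n},\qquad y=\frac{a(H_1-H_2)}{m+n}.$$

By (12),

$$H_1=W+\frac{my}a,\quad H_2=W-\frac{ny}a,\quad H_3=W+\frac{m^2+n^2}{\mu}\frac ya,\quad \theta=3W+\frac{2c}\mu\frac ya .\tag{15}$$

Equations (10) and (11) become

$$(WV)^{\displaystyle\cdot}=QV,\qquad (yV/a)^{\displaystyle\cdot}=\mu V/a^2,\tag{16}$$

$$3W^2+\frac{4c}{\mu}\frac{Wy}{a}-c\,\frac{1-y^2}{a^2}=\kappa U-b\beta^2 .\tag{17}$$

The second equation of (16) shows that $y$ has at most one zero. It can also be written as

$$\dot y=\frac\mu a(1-y^2)-2Wy .\tag{18}$$

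**Lemma.** *Every solution satisfies $A^1=A^2=0$, $A^0=yA^3$, $|y|<1$, and*

$$PU_S-SU_P=WA^0 .\tag{19}$$

*Proof.* By (15), $H_3-H_1=n(m+n)y/(\mu a)$, so $T_{31}=0$ gives $nA^2=0$. Together with $T_{01}=0$ this yields $A^2=0$. Likewise $A^1=0$.

The condition $T_{12}=0$ reads $A^0=yA^3$. By (4), $(A^3)^2(1-y^2)=S^2+P^2>0$, so $A^3\neq0$ and $|y|<1$. From (7), the ratio $y=A^0/A^3$ obeys

$$\dot y=\frac\mu a(1-y^2)-\frac{2(PU_S-SU_P)}{A^3}.$$

Comparison with (18) gives (19). ∎

From now on we put $N=\sqrt K$ and write $U=U(N)$. In all four cases (7) gives

$$\dot N=(\zeta-\theta)N,\qquad \varepsilon+p=NU',\qquad Q=\kappa\big(U-\tfrac12NU'\big).\tag{20}$$

## 4. Solutions

### 4.1 The case $K=I+J$

**Theorem 1.** *Let $m^2\ne n^2$, $K=I+J$ and $U\in C^2$. Along any solution $N$ is non-constant, and $U=\lambda N^2$ on its range for some constant $\lambda$. With $dt=a\,d\tau$, the solutions for this potential are exactly*

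$$a_1=a_{10}(\cosh\mu\tau)^{m/\mu},\quad a_2=a_{20}(\cosh\mu\tau)^{-n/\mu},\quad a_3=a_{30}(\cosh\mu\tau)^{(m^2+n^2)/\mu^2},\tag{21}$$

$$(A^0,A^3)=\pm N(\sinh\mu\tau,\cosh\mu\tau),\quad A^1=A^2=0,\quad S+\imath P=Ne^{\imath\chi},\quad \dot\chi=4\lambda A^0 .\tag{22}$$

*Here $\hat N=Na\cosh\mu\tau$ and $\hat\beta=\beta a\cosh\mu\tau$, as functions of $\eta=\mu^{-1}\arctan\sinh\mu\tau$, satisfy*

$$d\hat N/d\eta=-2\nu\hat\beta\hat N,\qquad b\hat\beta^2-\kappa\lambda\hat N^2=c .\tag{23}$$

*Proof.* The left side of (19) vanishes, so $Wy=0$. Since $y$ has at most one zero, $W\equiv0$. Then (16) gives $Q\equiv0$, that is, $NU'=2U$ along the solution.

Equation (18) gives $y=\tanh\mu\tau$ after a shift of $\tau$, and (15) integrates to (21). If $N$ were constant, then $\zeta=\theta\not\equiv0$. Equation (14) would make $\ddot V/V$ constant on a subinterval, contrary to (13) and (21). So $N$ ranges over an interval, on which $U=\lambda N^2$.

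The Lemma, (4) and (7) give (22), while (20) and (17) give (23). Conversely, (21)–(23) satisfy (4), (7) and (10)–(12), and make (9) vanish. Solving (6) with a spinor that has these bilinear forms initially gives the required $\psi$, by uniqueness for (7). ∎

For $\lambda\ge0$, (23) has no solution in general relativity, but it has solutions in Lyra's geometry with $b>0$. In this case Lyra's geometry does relax the restrictions. For $\lambda,b>0$ and $\nu\ne0$, put $k=\sqrt{c/b}$. Then

$$\hat\beta=k\coth[2\nu k(\eta-\eta_0)],\qquad \hat N=\frac{\sqrt{c/(\kappa\lambda)}}{\big|\sinh[2\nu k(\eta-\eta_0)]\big|}.$$

Since $|\eta|<\pi/(2\mu)$, these fields are regular for all time when $|\eta_0|\ge\pi/(2\mu)$. For $\nu=0$, both $\hat N$ and $\hat\beta$ are constant.

The metric (21) describes a bounce, and its causal Levi-Civita geodesics are complete. Indeed, for $\tau\ge0$, (15) gives $H_j+H_3\ge0$, because $2m^2-mn+n^2$ and $m^2-mn+2n^2$ are positive. The frame energy $E$ of a geodesic obeys $E\dot E=-\sum H_j(p^j)^2\le H_3E^2$, so $E/a$ is bounded. The affine length $\int dt/E$ therefore diverges with $\tau$. The past direction is symmetric.

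As a metric, (21) is the negative-energy counterpart of the known stiff-fluid type-VI solutions; see [15]. Theorem 1 shows that a chirally invariant spinor field can support no other metric (5) with $m^2\ne n^2$.

### 4.2 The cases $K=I$, $J$ and $I-J$

The rotation $(S,P)\to(P,-S)$ reduces $K=J$ to $K=I$. So let $N^2=S^2-sP^2$ with $s\in\{0,1\}$. We assume the following.

* **(i)** $U$ is real-analytic on $(0,\infty)$ and $0<NU'<2U$, that is, $|p|<\varepsilon$. If $g\ne0$, then also $\sup NU'/U<2$.
* **(ii)** Either **(a)** $s=0$ and $\inf U'>0$, or **(b)** $\inf Q>0$ and $NU'\to0$ as $N\to0$.
* **(iii)** If $g>0$, then $NU'/U\to1+w$ as $N\to\infty$, where $0\le w<1$, and
$$g\ne g_*:=\frac{7-3w}{2(1+w)} .$$

Case (a) describes massive fields and case (b) describes dark energy. In case (b), $U$ tends to a limit $U_0>0$ as $N\to0$.

**Theorem 2.** *Let $m^2\ne n^2$ and assume (i)–(iii). In case (a) there is no solution. In case (b) there is no solution unless $\ln U'/\ln N\to1/3$ as $N\to0$.*

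Case (a) includes the ordinary Dirac field with $m_{\rm sp}S>0$. It also includes all potentials $m_{\rm sp}N+\sum\lambda_kN^{q_k}$, with finitely many terms, $m_{\rm sp},\lambda_k>0$ and $0\le q_k<2$. If $g=0$, the exponent $q_k=2$ is allowed as well.

*Proof.* Suppose that a solution exists. The evolution system is analytic on the domain $a_j>0$, $N>0$, so the solution extends to a maximal interval $(t_-,t_+)$. All the constraints are analytic functions of $t$, so they hold on that whole interval. We shall obtain a contradiction at one of its ends.

Below, $C$ and $\delta$ are positive constants, and $f_1\asymp f_2$ means $\delta\le f_1/f_2\le C$.

*Step 1: a monotone quantity.* Put

$$X=\frac{A^3}N,\qquad Z=(1+s)\frac{SP}{N^2},\qquad \Xi=(1+s)\frac{S^2+sP^2}{N^2}.$$

The symmetry $(P,A^0,A^3)\to-(P,A^0,A^3)$ lets us take $X>0$. By (4), $X\ge1$ and $|Z|\le X^2$. For $s=0$ we have $|Z|\le X$ and $\Xi=1$. For $s=1$ we have $\Xi=2\sqrt{1+Z^2}$. Equations (7) and (19) give

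$$\dot X=\frac\mu a\,yX,\qquad \dot Z=2\,\Xi\,U'yX,\qquad U'Z=WyX,\tag{24}$$

and hence

$$(Z^2)^{\displaystyle\cdot}=4\,\Xi\,Wy^2X^2 .$$

Since $Q>0$, the function $WV$ increases strictly. The equations are invariant under time reversal, in which $H_j$, $\beta$ and $A^0$ change sign. We may therefore assume $W(t_0)>0$ at some $t_0$, and then $W>0$ on $[t_0,t_+)$.

On any open interval where $W>0$, the function $Z^2$ increases strictly, so $Z\ne0$ there. By (24), $y\ne0$ there as well. Thus $y$ has a fixed sign on $[t_0,t_+)$, and $|Z|\ge\delta$.

*Step 2: the conformal time $\int_{t_0}^{t_+}dt/a$ is finite, and in case (a) $t_+$ is finite.*

First let $y<0$. By (18), $\dot y\ge\mu(1-y^2)/a$. Since $y$ cannot reach zero, the conformal time is finite. In case (a), $X$ decreases, so $\dot y\ge2U'|Z|/X\ge\delta$, and $t_+<\infty$.

Now let $y>0$. By (15), $H_3\ge\theta/3>0$, so the claim is clear if $t_+<\infty$. Suppose that $t_+=\infty$. By (13), $V\to\infty$, and hence $a\to\infty$.

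In case (b), (13) makes $V$ and $a$ grow at least exponentially, so the conformal time is finite.

In case (a), $dZ/dX=2aU'/\mu\to\infty$ while $0<Z\le X$, so $X$ is bounded. Then

$$\dot y=\frac\mu a(1-y^2)-\frac{2U'Z}{X}\le-\delta$$

for large $t$. This contradicts $y>0$.

*Step 3: unbounded expansion.* Put $r=\int_{t_0}^tW\,dt$. Since $|y|<1$, Step 2, (15) and (24) give

$$X\asymp1,\qquad |Z|\asymp1,\qquad a\asymp e^r,\qquad V\asymp e^{3r},\qquad U'\asymp W|y| .\tag{25}$$

If $g\neq0$, then (i) gives $\kappa NU'\le CQ$. Comparing (14) with (16), we obtain $|\zeta|\le CW$. This is trivially true for $g=0$ too.

Suppose that $r$ is bounded. Then $a\asymp V\asymp1$ and $t_+<\infty$. Since $(\ln NV)^{\displaystyle\cdot}=\zeta$, we have $N\asymp1$. By (14) and (16), $\beta$ and $W$ are bounded. The solution thus stays in a compact subset of the domain, contrary to maximality. Hence $r\to\infty$.

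It follows that $WV\to\infty$. If $t_+<\infty$, this is because $W$ is unbounded. If $t_+=\infty$, we are in case (b), and $(WV)^{\displaystyle\cdot}\ge\delta$. By l'Hôpital's rule applied to $\zeta V/(WV)$,

$$\frac{g\kappa NU'}{Q}\to f\quad\Longrightarrow\quad\frac\zeta W\to f\quad\Longrightarrow\quad\frac{\ln N}{r}\to f-3 .\tag{26}$$

*Step 4: $N\to0$.* If $g\le0$, then $\zeta V$ does not increase, so $\zeta\le C/V\le C/a$. By Step 2, $NV$ is bounded, and so $N\to0$.

Let $g>0$. Integrating the second equation of (16) from $t_1$ to $t>t_1$ gives

$$|y(t)|\le Ce^{-2(r(t)-r(t_1))}+C\int_{t_1}^{t_+}\frac{dt}a .$$

Letting first $t$ and then $t_1$ tend to $t_+$ shows that $y\to0$.

We have $b\beta^2=\zeta^2/(2g)$, which lies between $0$ and $CW^2$. So (17) gives $W^2+1\asymp U+1$, and (25) gives $U'=o(\sqrt{U+1})$. Since $U'>0$, the function $N(t)$ has no limit point in $(0,\infty)$. By continuity, either $N\to0$ or $N\to\infty$.

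Suppose that $N\to\infty$. By (iii) and (26),

$$\frac{\ln N}{r}\to\sigma:=\frac{2g(1+w)}{1-w}-3\ge0 .$$

Moreover $U=N^{1+w+o(1)}$, $W\asymp\sqrt U$ and $|y|\asymp\sqrt U/N$. For $Y=yV/a$, (16) and (25) now give

$$|Y|=e^{(e_1+o(1))r},\qquad \frac{dY}{dr}=\frac{\mu V}{a^2W}=e^{(e_2+o(1))r},$$

where

$$e_1=2-\tfrac12(1-w)\sigma,\qquad e_2=1-\tfrac12(1+w)\sigma\le e_1-1 .$$

If $e_1>0$, integrating $dY/dr$ gives $e_1\le\max(e_2,0)$, which is false. If $e_1<0$, then $Y\to0$, and integrating from infinity gives $e_1=e_2$, which is also false. So $e_1=0$. This means $g=g_*$, which (iii) excludes.

*Step 5: the end state.* Since $N\to0$, the function $Q$ is bounded. Then (16) and (25) give $W\le C(1+t-t_0)$. As $r\to\infty$, we must have $t_+=\infty$. By Step 2, this rules out case (a).

In case (b), $Q\to\kappa U_0$ and $y/a\to0$. The equation $\dot W=Q-3W^2-2cWy/(\mu a)$ gives $W\to H:=\sqrt{\kappa U_0/3}$. The function $\omega=ay$ obeys

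$$\dot\omega=\mu-(\theta-2H_3)\,\omega ,\tag{27}$$

and $\theta-2H_3\to H$, so $\omega\to\mu/H$. By (25), $U'\asymp e^{-r}$. By (26), $\ln N/r\to-3$. Therefore $\ln U'/\ln N\to1/3$. ∎

**Remark.** Local sign conditions on $U$ cannot suffice for such a theorem. For $s=0$ and $S>0$, put $z=P/A^3$. Then $U'=Wy/z$ and $\dot z=y(2U'-\mu z/a)$. Together with $\dot U=U'\dot N$ and (14)–(20), this is a closed system for $(a,W,y,z,\beta,N,U)$. Any data satisfying (17), with $y^2+z^2<1$, $z\ne0$ and $\dot N\ne0$, generate locally a potential $U(N)$ and a solution with $A^3=N(1-y^2-z^2)^{-1/2}$. These special potentials depend on at most five parameters.

### 4.3 Modified Chaplygin gas

The nonlinearity used in [13] is

$$U=m_{\rm sp}N+\lambda_0\,(B+\lambda_1N^q)^{1/(1+\alpha)},\qquad q=(1+w)(1+\alpha).\tag{28}$$

We take $B,\lambda_0,\lambda_1>0$, $0\le w<1$, $0\le\alpha\le1$ and $m_{\rm sp}\ge0$. In the massive case, $K=I$ and $S>0$. Differentiation gives $0<NU'<(1+w)U$, and $NU'/U\to1+w$ as $N\to\infty$.

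**Theorem 3.** *Let $U$ be given by (28), with any of the four invariants $K$. Assume $g\ne g_*$. If $g\le0$ and $m_{\rm sp}=0$, assume also $q\ne4/3$. Then a solution exists if and only if $m^2=n^2$.*

Since $g_*>1$, there are no exceptions at all for $0<g\le1$. This range contains the couplings of [13]. For the parameters $w=1/2$, $\alpha=1/3$ used there, $q=2$ and $g_*=11/6$. So the case $m=3$, $n=2$ has no solution for any of the values of $b$ and $\nu$ listed in Section 2.

*Proof.* Existence for $m^2=n^2$ is shown in Section 4.4. Let $m^2\ne n^2$. Theorem 1 excludes $K=I+J$. For the other invariants, Theorem 2(a) excludes $m_{\rm sp}>0$, and Theorem 2(b) excludes $m_{\rm sp}=0$ with $q\ne4/3$.

It remains to treat $m_{\rm sp}=0$, $q=4/3$ and $g>0$. The proof of Theorem 2 shows that, after a possible time reversal, the solution has the end state of Step 5.

*We first show that $\zeta V\to0$ at this end.* Put $v=1/a$, which decays exponentially. Since $NU'V=e^{-(1+o(1))r}$, (14) shows that $\zeta V$ converges. The logarithmic derivatives of $Na^3$ and $V/a^3$ are therefore $O(v^2)$, and so is $\dot Z$. Consequently, for some constants $\zeta_3$ and $u_0$,

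$$\zeta=\zeta_3v^3+O(v^4),\qquad \Xi\,U'^2=u_0v^2+O(v^4).$$

Also $U-U_0$, $Q-\kappa U_0$ and $NU''/U'-1/3$ are $O(v^4)$. Taking the logarithmic derivative of $U'Z=WyX$, and using (16), (18), (20) and (24), we find

$$\frac\mu\omega=2W+\frac23\theta-\frac{\kappa U_0}{W}+\frac{2\,\Xi\,U'^2}{W}+\frac\zeta3+O(v^4).\tag{29}$$

Call a function *even* if it has the form $f_0+f_2v^2+O(v^4)$. Equation (17) gives $W=H+O(v^2)$, and then (29) gives $\omega=\mu/H+O(v^2)$. Inserting this in (17) and (15) shows that $W$, $\theta$ and $H_3$ are even. Since $\dot v=-H_3v$, equation (27) takes the form

$$v\frac{d\omega}{dv}=\omega-\frac\mu H+\omega_2v^2+O(v^4)$$

with a constant $\omega_2$. As $\omega-\mu/H=O(v^2)$, integration shows that $\omega$ is even. Every term in (29) other than $\zeta/3$ is thus even. Hence $\zeta_3=0$, and $\zeta V\to0$.

*We now follow the solution to the past.* By (14), $\zeta V$ increases strictly, so $\zeta V\le-\delta$ on $(t_-,t_0]$. If $W$ were negative somewhere, the preceding argument applied to the time-reversed solution would give $\zeta V\to0$ at $t_-$. So $W>0$ on the whole interval, and by Step 1 also $y>0$.

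On $(t_-,t_0]$, the functions $WV$, $yV/a$ and $X$ are positive and increasing, and $X\ge1$. By (14)–(16) and (24), it follows that

$$\int_{t_-}^{t_0}QV\,dt<\infty,\qquad 0<\theta\le \frac CV,\qquad -\zeta\asymp\frac1V,\qquad a^3\asymp V .$$

If $V$ stayed bounded away from zero, $t_-$ would be finite, because $\inf Q>0$. The solution would then stay in a compact set, contrary to maximality. So $V\to0$.

Near $t_-$, (17) gives $\kappa U\ge\zeta^2/(2g)-c/a^2\ge\delta V^{-2}$. Since $Q\ge\frac\kappa2(1-w)U$, we obtain $QV\ge\delta'\theta$ for some $\delta'>0$. But $\int_{t_-}^{t_0}\theta\,dt=\infty$, which contradicts the integrability of $QV$. ∎

### 4.4 The cases $m=\pm n$

Here $T_{01}=T_{02}=0$ gives $A^1=A^2=0$, and (4) gives $A^3\ne0$. The remaining restrictions are those found in Riemannian geometry in [7,8], together with one consistency condition.

* For $m=n$ (type VI$_0$), they are $H_1=H_2$ and $A^0=0$. By (7), also $PU_S=SU_P$.
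* For $m=-n$ (type V), they are $H_1=H_2=H_3$.

The evolution system preserves these conditions. In the first case $c_1=c_2$, and $S$, $P$, $A^3$ change by a common factor, which preserves $PU_S=SU_P$. In the second case $c_1=c_2=c_3$.

Thus all data satisfying these conditions, (4) and (11) give a solution. Such data exist: take $A^0=SP=0$, a small $\beta$, and equal $H_j$ determined by (11). This completes the proof of Theorem 3.

The future of these solutions can be found without numerical integration. The first part of the next result is a no-hair statement in the spirit of Wald [16]. His theorem does not apply directly, because for $b>0$ the Lyra term has negative energy.

**Theorem 4.** *Let $m^2=n^2$, let $U$ be given by (28), and put*

$$g_c=\frac{3(1-w)}{2(1+w)} .$$

1. *If $g\le g_c$, every solution with $\dot V(t_0)>0$ exists for all $t\ge t_0$. Moreover $N\to0$, $\beta\to0$ and $H_j\to\sqrt{\kappa U_0/3}$, where $U_0=\lambda_0B^{1/(1+\alpha)}$.*
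2. *If $g>g_c$, there is a non-empty open set of expanding data, among those satisfying the constraints, for which $\varepsilon\to\infty$ in finite time.*

*Proof.* Put $u=\dot N/N=\zeta-\theta$ and $h(N)=3U-(\frac32+g)NU'$. Equations (13) and (14) give

$$(uV)^{\displaystyle\cdot}=-(\kappa h+2c/a^2)\,V .\tag{30}$$

1\. Since $(\frac32+g_c)(1+w)=3$, the function $h$ is positive on $[0,\infty)$. By (13), $V$ grows at least exponentially as long as the solution exists, so $\int dt/V<\infty$. Equation (30) gives $u\le C/V$, so $N$ is bounded. Thus $Q\asymp h\asymp1$.

All $c_j$ are non-negative, so $H_jV$ increases and $H_j\ge-C/V$. Hence $a\ge\delta$. Then (13) bounds $\theta$, and therefore all the $H_j$. On finite intervals, (14) bounds $\beta$, (20) keeps $N$ away from zero, and (4) and (7) bound the bilinear forms. So the solution is future global.

Because $\theta$ is bounded, we have $(uV)^{\displaystyle\cdot}\le-\delta\dot V$ and $(H_3V)^{\displaystyle\cdot}\ge\delta\dot V$. It follows that $N\to0$ and $a\to\infty$. Now $\dot\theta+\theta^2\to3\kappa U_0$, so $\theta\to\sqrt{3\kappa U_0}$. Equations (10) and (14) give the stated limits.

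2\. Here $h/U$ has a negative limit as $N\to\infty$. Choose $N_1$ and $\delta$ such that $\kappa h\le-2\delta U$ for $N\ge N_1$. Consider data with

$$N>N_1,\qquad 2c/a^2<\delta U,\qquad H_j>0,\qquad u>0 .$$

They exist: take the $H_j$ small and equal, and solve (11) for $\zeta>0$.

These inequalities persist by (10) and (30), and $(uV)^{\displaystyle\cdot}\ge\delta UV$. Since $\ddot V\le CUV$, it follows that $u\ge\delta_1\theta$ for some $\delta_1>0$. As $U/N$ is bounded below, we obtain $\dot u+u^2/\delta_1\ge\delta_2N$, that is,

$$\frac{d}{dN}\big(N^{2/\delta_1}u^2\big)\ge2\delta_2N^{2/\delta_1}.$$

Hence $u^2\ge\delta_3N$ and $\dot N\ge\sqrt{\delta_3}\,N^{3/2}$, so the lifetime is finite. If $N$ stayed bounded, the solution could be continued as in part 1. Therefore $\varepsilon\to\infty$. ∎

For $w=1/2$ the threshold is $g_c=1/2$. The couplings of [13] lie below it, while direct use of the Lyra connection with $b=3/4$ gives $g=3/2$, which lies above it.

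## 5. Concluding remarks

The restrictions found in [9,13] imply the additional constraint (19), and this constraint decides whether the diagonal type-VI model has solutions. With the modified Chaplygin gas and the Lyra couplings of [13], only types VI$_0$ and V survive, and their expanding solutions approach a de Sitter expansion. For $m^2\ne n^2$, the massive fields of Theorem 2 are excluded as well, whereas the quartic chiral interaction gives the explicit bounce (21).

For the Chaplygin gas (28) we have not decided two cases: $g=g_*$, and the massless case $q=4/3$ with $g\le0$. Theorem 2 does not cover potentials that violate $|p|<\varepsilon$. All the results concern the diagonal metric (5) with $\psi=\psi(t)$, and say nothing about non-diagonal metrics or spatially dependent spinors.
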